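# The exact threshold and error rate for learning low-rank matrices from $O(n)$ entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keshavan, Montanari and Oh showed that every rank-$r$ matrix with bounded factors that fits $\epsilon n$ random entries of a random rank-$r$ matrix has root mean square error $O(\epsilon^{-1/2}\log\epsilon)$. We show that the error is exponentially small in $\epsilon$, and we find the exact exponent for all non-constant factor distributions. For factors with bounded densities we find the error up to a constant factor. We also prove a sharp threshold $\epsilon_*$ for every rank. Below it, no estimator recovers a positive fraction of the entries. Above it, every completion recovers an explicit, optimal fraction, and this recovery is stable under adversarial noise.

## 1. Introduction

Fix $r\ge1$ and $\alpha,\epsilon>0$, and let $m=\alpha n$. We ignore integer rounding. Let $M_{ia}=u_i\cdot v_a$ be an $n\times m$ matrix. All coordinates of the vectors $u_i,v_a\in\mathbb R^r$ are independent, with laws $p_0$ and $q_0$ respectively, supported in $[-1,1]$. We observe $M$ on an independent, uniformly random set $E$ of $\epsilon n$ entries. "Whp" means with probability tending to 1 as $n\to\infty$.

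A **$\Delta$-fit** is a matrix $\hat M_{ia}=\hat u_i\cdot\hat v_a$, with $\hat u_i,\hat v_a\in[-1,1]^r$, such that $|\hat M_e-M_e|\le\Delta$ for all $e\in E$. Put
$$D^*(\Delta)=\sup\big\{\|\hat M-M\|_F/\sqrt{nm}:\ \hat M\text{ is a $\Delta$-fit}\big\}.$$
The main theorem of Keshavan, Montanari and Oh [1] states that whp
$$D^*(\Delta)\le\Delta+2r\,\tilde\epsilon^{-1/2}\log(10\tilde\epsilon),\qquad \tilde\epsilon=\frac{\epsilon}{(1+\alpha)r}.\tag{1}$$
Their lower bound is exponentially small in $\epsilon$. They found the exact behaviour only for $r=1$.

### Previous results

*Polynomial rates.* A spectral estimator achieves error $O(\epsilon^{-1/2})$ [2]. Foygel and Srebro [3] obtain this rate, up to logarithms, with a max-norm estimator. The counting method of Srebro, Alon and Jaakkola [4] gives $D^*(\Delta)^2\le\Delta^2+O(\epsilon^{-1}\log\epsilon)$, as recalled in Section 3. This is the best bound I know that covers all fits.

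*Particular algorithms.* Gamarnik, Li and Zhang [5] reach error $\delta$ from $O(n\log^2(1/\delta))$ entries, or $O(n\log(1/\delta))$ under an extra isometry assumption. They sample along random regular graphs rather than uniformly. Kelner et al. [6] complete 99% of the rows and columns from $n^{1+o(1)}$ entries. Recovering the whole matrix takes order $n\log n$ entries; see [7] for the optimal bound.

*Thresholds.* Spectral thresholds for achieving positive correlation with $M$ are found in [8]. Király, Theran and Tomioka [9] conjectured a sharp threshold at which a positive fraction of the entries becomes determined up to finitely many values. Peled [10] recently proved the analogous statement for bar-and-joint rigidity of $G(n,c/n)$. His theorem concerns the rank of a Jacobian, and does not give uniqueness or stability under noise.

### New results

For $u\sim p_0^{\otimes r}$ and $v\sim q_0^{\otimes r}$, define
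$$\kappa=\min\Big\{\inf_{|\xi|=1}\mathbb P(\xi\cdot v\ne0),\ \ \alpha^{-1}\inf_{|\xi|=1}\mathbb P(\xi\cdot u\neq0)\Big\}.$$
If neither law is a point mass, then $\kappa>0$. For atomless laws, $\kappa=\min(1,1/\alpha)$. For uniform signs and $r\ge2$, it is half of that.

**Theorem 1 (exact exponent).** *Suppose neither $p_0$ nor $q_0$ is a point mass. For every $\delta>0$ there are $c,C,\epsilon_0>0$ such that, for each $\epsilon\ge\epsilon_0$, whp the following holds for all $\Delta\ge0$:*
$$c\,\mathrm e^{-\kappa\epsilon}\ \le\ D^*(\Delta)^2\ \le\ \Big(1+C\frac{\log\epsilon}{\epsilon}\Big)\Delta^2+\mathrm e^{-(\kappa-\delta)\epsilon}.$$

For large $\epsilon$ this improves (1) throughout the nontrivial range $0\le\Delta\le2r$. It also shows that $(2/\kappa+o(1))\,n\log(1/D)$ entries are necessary and sufficient for $D^*(0)\le D$, as $D\to0$.

To state the threshold, let $\pi_k(\lambda)=\mathbb P(\mathrm{Po}(\lambda)\ge k)$. Let $(x,y)$ be the largest solution in $[0,1]^2$ of
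$$x=\pi_r(\epsilon y),\qquad y=\pi_r(\epsilon x/\alpha).\tag{2}$$
Set
$$\Phi(\epsilon)=\epsilon xy-r\,\pi_{r+1}(\epsilon y)-r\alpha\,\pi_{r+1}(\epsilon x/\alpha),\qquad \epsilon_*=\inf\{\epsilon:\Phi(\epsilon)>0\}.$$
Let $\theta(\epsilon)=xy$ for $\epsilon>\epsilon_*$, and $\theta(\epsilon)=0$ for $\epsilon<\epsilon_*$.

**Theorem 2 (sharp threshold).** *Suppose $p_0$ and $q_0$ have bounded densities, and let $\eta>0$.*

*(a) If $\epsilon>\epsilon_*$, there is a constant $L$ such that, for each fixed $\Delta\ge0$, whp every $\Delta$-fit satisfies*
$$|\hat M_{ia}-M_{ia}|\le L\Delta$$
*on some submatrix with at least $(x-\eta)n$ rows and $(y-\eta)m$ columns. For $\Delta=0$ this holds for every real matrix of rank at most $r$ that equals $M$ on $E$.*

*(b) If $\epsilon\ne\epsilon_*$, there is $\tau>0$ such that, for every estimator based on $(E,M|_E)$, whp at most $(\theta+\eta)nm$ entries are estimated to within $\tau$.*

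So the optimal fraction of recovered entries is exactly $\theta(\epsilon)$, and every completion attains it.

For $\alpha=1$, $\epsilon_*$ is the $r$-orientability threshold that also appears in [10]. It is about $3.588$, $5.755$ and $7.843$ for $r=2,3,4$. The threshold always lies at $\tilde\epsilon<1$. By comparison, (1) is weaker than the trivial bound $2r$ throughout $1\le\tilde\epsilon\le33$.

**Corollary 3 (exact order).** *Assume bounded densities and let $d=\epsilon\min(1,1/\alpha)$. There are $c,C>0$ such that, for each sufficiently large $\epsilon$, whp*
$$c\,d^{r-1}\mathrm e^{-d}\le D^*(0)^2\le C\,d^{r-1}\mathrm e^{-d}.$$
*For large $n$, the lower bound also holds for the expected mean square error of every estimator.*

Like (1), these results are information-theoretic and concern fixed rank. No efficient algorithm is claimed. The submatrix in Theorem 2(a) may depend on the fit.

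Section 4 adapts Peled's rank computation to matrix completion. The main new step, in Sections 5 and 6, turns this rank information into a stable statement about all solutions. The fits can be covered at precision $\Delta$ by $\mathrm e^{Cn}$ candidates, with $C$ independent of $\Delta$. A small held-out part of $E$ then eliminates the wrong candidates.

## 2. Preliminaries

View $E$ as a bipartite graph on the rows and columns. Write $z_w$ for the true vector at a vertex $w$, and $z\in\mathbb R^N$ for the list of all these vectors, where $N=r(n+m)$. Write $M=F(z)$, $\hat M=F(\hat z)$ and $X=\hat M-M$. A subscript restricts $F$ or $M$ to a set of entries.

**Local convergence.** Let $T$ be the Galton–Watson tree in which rows have $\mathrm{Po}(\epsilon)$ column children and columns have $\mathrm{Po}(\epsilon/\alpha)$ row children, with independent vectors at the vertices. We use the standard local law of large numbers. The average over rows, or over columns, of a bounded function of the ball of fixed radius converges in probability to its expectation on $T$. For averages over edges, the limit is two independent trees joined at their roots.

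Also, $\sum_w\deg(w)^2=O(n)$ whp. Cauchy–Schwarz therefore gives:

**(S)** For all $t$ and $\gamma>0$ there is $\beta>0$ such that whp every set of at most $\beta n$ vertices meets at most $\gamma n$ edges and has at most $\gamma n$ vertices within distance $t$.

If $\mathrm e\epsilon k\le\lambda m$, a union bound shows that the expected number of $k$-vertex sets spanning at least $\lambda k$ edges is at most
$$\Big[\frac{\mathrm e(n+m)}{k}\Big(\frac{\mathrm e\epsilon k}{\lambda m}\Big)^{\lambda}\Big]^k.\tag{3}$$

**Linear algebra.** A *change of basis* $(\hat u_i,\hat v_a)\mapsto(g\hat u_i,g^{-\top}\hat v_a)$ preserves $\hat M$. For every row–column pair $ww'$,
$$(\hat z_w-z_w)\cdot z_{w'}=X_{ww'}-\hat z_w\cdot(\hat z_{w'}-z_{w'}).\tag{4}$$

An ordered $r$-tuple of rows, or of columns, is *$\tau$-spanning* if the matrix of its true vectors has least singular value at least $\tau$. Take a $\tau$-spanning tuple of columns, and let $V_0$ and $\hat V_0$ have its true and fitted vectors as rows. If $X_{ia}=O(\Delta)$ for each column $a$ of the tuple, then
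$$u_i=V_0^{-1}\hat V_0\,\hat u_i+O(\Delta/\tau).\tag{5}$$
The same holds with rows and columns exchanged.

**Cited tools.**

* *Warren's bound* [11]. Any $k\ge\nu$ real polynomials of degree at most 4 in $\nu$ variables have at most $(32\mathrm ek/\nu)^\nu$ sign patterns.
* *Double sampling* [12]. Suppose a family of sets has at most $\Pi$ traces on any $2k$ points, and $k\ge8/\rho$. Then $k$ i.i.d. points miss some member of measure greater than $\rho$ with probability at most $2\Pi\,2^{-\rho k/2}$.
* *Bézout and Milnor* [13]. A system of $N$ equations of degree at most 2 in $\mathbb R^N$ has at most $2^N$ nonsingular solutions. The solution set of any number of such equations has at most $3^N$ connected components.
* *The Jacobian criterion.* Polynomials over $\mathbb Q$ are algebraically independent if and only if their gradients are generically linearly independent.

## 3. Proof of Theorem 1

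Constants in this section depend only on $r,\alpha,p_0,q_0,\delta$. We may assume $\delta<\kappa$. By monotonicity in $\Delta$, it suffices to prove the upper bound for all $\Delta>0$ and the lower bound for $\Delta=0$.

**Step 1: counting, following [4].** Fix $z$. The sets $\{e:X_e^2>\Delta^2\}$ are defined by quartic polynomials in the $N+1$ variables $(\hat z,\Delta)$. We may couple $E$ so that it contains $\epsilon n$ i.i.d. uniform entries. Let $\rho=C_1\epsilon^{-1}\log\epsilon$ with $C_1$ large. Warren's bound and double sampling show that whp, for every $\Delta$, every $\Delta$-fit satisfies
$$\#\{e:|X_e|>\Delta\}\le\rho nm.\tag{6}$$
Indeed, the failure probability is at most $2(C\epsilon)^{N+1}2^{-\rho\epsilon n/2}$.

Thus $D^*(\Delta)^2\le\Delta^2+4r^2\rho$. This proves the upper bound when $\Delta$ exceeds any fixed constant $\Delta_0>0$. Assume from now on that $\Delta\le\Delta_0$, with $\Delta_0$ small.

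**Step 2: aligning the factors.** Since $\kappa>0$, there is $c_0>0$ such that whp at least a fraction $c_0$ of the tuples on each side are $c_0$-spanning.

Choose a tuple of rows and a tuple of columns uniformly and independently. Call a vertex *exceptional* if $|X|>\Delta$ at one of its entries in the opposite tuple. By (6), the expected number of exceptional vertices is at most $r\rho(n+m)$. The $r\times r$ block of the two tuples contains an entry with $|X|>\Delta$ with probability at most $r^2\rho$. So for large $\epsilon$, Markov's inequality gives two $c_0$-spanning tuples with $|X|\le\Delta$ on their block and at most $C\rho n$ exceptional vertices.

Put $g=V_0^{-1}\hat V_0$ and $h=U_0^{-1}\hat U_0$. Both matrices are bounded, and
$$hg^\top=U_0^{-1}\hat U_0\hat V_0^\top V_0^{-\top}=\mathrm{Id}+O(\Delta).$$
Hence $g$ is invertible and $g^{-\top}=h+O(\Delta)$. Change basis by $g$ and write $\operatorname{err}(w)=|\hat z_w-z_w|$. Now $|\hat z_w|\le C_2$ for all $w$. By (5), $\operatorname{err}(w)\le C_2\Delta$ for all non-exceptional $w$.

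**Step 3: bad vertices.** By Fatou's lemma, $\xi\mapsto\mathbb P(|\xi\cdot v|>2\tau)$ is lower semicontinuous. It increases to $\mathbb P(\xi\cdot v\neq0)$ as $\tau\downarrow0$. By compactness of the sphere there is $\tau>0$ such that, for every unit $\xi$,
$$\min\big\{\mathbb P(|\xi\cdot v|>2\tau),\ \alpha^{-1}\mathbb P(|\xi\cdot u|>2\tau)\big\}>\kappa-\delta/4.$$
By the Chernoff bound, we can fix $b>0$ such that
$$\mathbb P\big(\mathrm{Po}((\kappa-\delta/4)\epsilon)<b\epsilon\big)\le \mathrm e^{-(\kappa-\delta/2)\epsilon}.$$

Call $w$ *good* if, for every unit $\xi$, at least $b\epsilon$ of its neighbours $w'$ satisfy $|\xi\cdot z_{w'}|\ge\tau$. Let $\mathcal B$ be the set of the other vertices. Local convergence and a union bound over a $(\tau/\sqrt r)$-net of the sphere give, whp,
$$|\mathcal B|\le Cn\,\mathrm e^{-(\kappa-\delta/2)\epsilon}.\tag{7}$$

**Step 4: large errors are rare.** Let $\Lambda=\max\{2,C_2,(1+C_2)/\tau\}$ and
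$$S_k=\{w:\operatorname{err}(w)>\Lambda^k\Delta\},\qquad k\ge1.$$
Then $|S_1|\le C\rho n$. By (4), a good vertex $w$ has at least $b\epsilon$ neighbours $w'$ with $\tau\operatorname{err}(w)\le\Delta+C_2\operatorname{err}(w')$. If $w\in S_{k+1}$, all these neighbours lie in $S_k$. So $S_k$ spans at least $b\epsilon|S_{k+1}\setminus\mathcal B|/2$ edges.

Apply (3) with $\lambda=b\epsilon/(4\Lambda^2)$, which is at least 2 for large $\epsilon$. For sets of size $j\le sn$, the bound is at most $(Cj/n)^j$, where $C$ and the small constant $s>0$ do not depend on $\epsilon$. The sum over $j$ tends to 0. So whp every set $S$ with $|S|\le sn$ spans at most $\lambda|S|$ edges.

For large $\epsilon$ this applies to every $S_k$. Therefore
$$|S_{k+1}|\le\frac{|S_k|}{2\Lambda^2}+|\mathcal B|,\qquad\text{and so}\qquad |S_k|\le(2\Lambda^2)^{1-k}|S_1|+2|\mathcal B|.$$
Since the errors are bounded,
$$\sum_{w\in S_1}\operatorname{err}(w)^2\le\sum_{k\ge1:\ \Lambda^k\Delta\le C}\Lambda^{2k+2}\Delta^2|S_k|\le C\rho n\Delta^2+C|\mathcal B|.\tag{8}$$
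Finally, $|X_{ia}|\le C(\operatorname{err}(i)+\operatorname{err}(a))$, so
$$X_{ia}^2\le\Delta^2+C\Delta^2\mathbf 1_{|X_{ia}|>\Delta}+C\operatorname{err}(i)^2\mathbf 1_{i\in S_1}+C\operatorname{err}(a)^2\mathbf 1_{a\in S_1}.$$
Averaging and using (6)–(8) proves the upper bound for large $\epsilon$.

**Lower bound.** The infima defining $\kappa$ are attained, by lower semicontinuity. Suppose $\kappa=\mathbb P(\xi\cdot v\ne0)$; the other case is symmetric. Since $p_0$ is not a point mass, there is $t>0$ with $p:=\mathbb P(u+t\xi\in[-1,1]^r)>0$.

Replace $u_i$ by $u_i+t\xi$ whenever this stays in the cube and $\xi\cdot v_a=0$ for all neighbours $a$ of $i$. The result is a $0$-fit. Its mean square error converges in probability to $p\,t^2\,\mathbb E(\xi\cdot v)^2\,\mathrm e^{-\kappa\epsilon}$. ∎

## 4. The generic rank and the core

From now on, the densities of $p_0$ and $q_0$ are bounded by $B$. In Sections 4–6, constants may depend on $\epsilon$ but never on $\Delta$.

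For a set $H$ of entries, let $\operatorname{rk}(H)$ be the generic rank of the Jacobian $J_H$ of $F_H$. This rank is attained at $z$ almost surely. It defines a matroid on the entries. Write $\operatorname{cl}(H)$ for its closure and $\operatorname{null}(H)=|H|-\operatorname{rk}(H)$.

The row of $J_H$ indexed by $ww'$ has $z_{w'}$ in block $w$ and $z_w$ in block $w'$. So adding a new vertex with $k$ edges raises the rank by at least $\min(k,r)$. In particular, every circuit has minimum degree at least $r+1$.

Let $K_0$ be the set of all vertices, and let $K_{t+1}$ consist of the vertices of $K_t$ with at least $r+1$ neighbours in $K_t$. The **core** is $K=\bigcap_tK_t$. It contains every circuit. Put $W_0=K$, and obtain $W_{t+1}$ from $W_t$ by adding all vertices with at least $r$ neighbours in $W_t$. Let $W=\bigcup_tW_t$.

These definitions also apply to $T$. Call a vertex of $T$ *fertile* if it is the root of an infinite $r$-ary tree of descendants. Iterating (2) from $(1,1)$ shows that rows and columns are fertile with probabilities $x$ and $y$. The root lies in the core exactly when it has at least $r+1$ fertile children. The edge joining two independent trees lies in the core exactly when both roots are fertile. So on $T$, a row, a column and an edge lie in the core with respective probabilities
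$$\pi_{r+1}(\epsilon y),\qquad\pi_{r+1}(\epsilon x/\alpha),\qquad xy.\tag{9}$$

Put $\phi=\max(\Phi,0)$ and $f(s)=\pi_r(\epsilon\,\pi_r(\epsilon s/\alpha))$. Define
$$\Psi(s,t)=h(\epsilon t)+\alpha h(\epsilon s/\alpha)+\epsilon(1-s)(1-t),\qquad h(\lambda)=\mathbb E\min(\mathrm{Po}(\lambda),r).$$

**Lemma 4.** *Every solution $(x',y')$ of (2) satisfies $\Psi(x',y')\ge\epsilon-\phi$. If $\Phi(\epsilon)>0$, then $f'(x)<1$, the functions $x,y$ are smooth near $\epsilon$, and $\Phi'(\epsilon)=xy$.*

*Proof.* We have $h(\lambda)=r\pi_{r+1}(\lambda)+\lambda(1-\pi_r(\lambda))$ and $h'=1-\pi_r$. Hence $\Psi(0,0)=\epsilon$, $\Psi(x,y)=\epsilon-\Phi$, and
$$\partial_s\Psi=\epsilon\big(t-\pi_r(\epsilon s/\alpha)\big),\qquad\partial_t\Psi=\epsilon\big(s-\pi_r(\epsilon t)\big).$$
So for $s>0$, the derivative of $\psi(s)=\Psi(s,\pi_r(\epsilon s/\alpha))$ has the sign of $s-f(s)$.

The ratio
$$\frac{\lambda\pi_r'(\lambda)}{\pi_r(\lambda)}=\frac{r}{\sum_{j\ge0}\lambda^j\,r!/(r+j)!}$$
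is strictly decreasing. Thus $\log\pi_r(\lambda)$ is increasing and strictly concave in $\log\lambda$. It follows that $\log(f(s)/s)$ is strictly concave in $\log s$. If $0<x'<x$ is a fixed point of $f$, then $f(s)<s$ on $(0,x')$, so $\psi(x')>\psi(0)$. This proves the first claim.

If $\Phi>0$, then $\psi(x)<\psi(0)$, so $f(s)>s$ for some $s<x$. Concavity gives $f'(x)<1$. By the implicit function theorem, this fixed point continues smoothly in $\epsilon$, and by concavity it remains the largest. Since $\nabla\Psi(x,y)=0$, we get $\Phi'=1-\partial_\epsilon\Psi=xy$. ∎

The next proof follows the method of Peled [10], which builds on Bordenave, Lelarge and Salez [14].

**Proposition 5.** *$\operatorname{null}(E)/n\to\phi(\epsilon)$ in probability.*

*Proof.* We have $\operatorname{null}(E)\ge|E[K_t]|-r|K_t|$. Letting $n\to\infty$ and then $t\to\infty$, (9) gives $\operatorname{null}(E)\ge(\phi-o(1))n$ whp. It therefore suffices to prove $\mathbb E\operatorname{null}(E)\le(\phi+o(1))n$.

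For $\mu>0$,
$$\dim\ker J_E\le\operatorname{tr}\,(\mathrm{Id}+J_E^\top J_E/\mu)^{-1}.\tag{10}$$
The $r\times r$ diagonal block of this inverse at $w$ can only increase if we delete all edges outside a ball around $w$.

On $T$, the block computed from a ball decreases to a limit $\Sigma_w^\mu$ as the radius grows. Define $\Sigma^\mu_{w\to w'}$ in the same way after deleting the edge $ww'$, and put $b^\mu_{w\to w'}=z_{w'}^\top\Sigma^\mu_{w\to w'}z_{w'}$. Schur complements give
$$(\Sigma_w^\mu)^{-1}=\mathrm{Id}+\sum_{w'\sim w}\frac{z_{w'}z_{w'}^\top}{\mu+b^\mu_{w'\to w}}.\tag{11}$$
The same formula holds for $\Sigma^\mu_{w\to w'}$ with the term $w'$ omitted. Multiply (11) by $\Sigma^\mu_w$, take traces, and apply the Sherman–Morrison formula:
$$r-\operatorname{tr}\Sigma_w^\mu=\sum_{w'\sim w}\frac{b^\mu_{w\to w'}}{\mu+b^\mu_{w\to w'}+b^\mu_{w'\to w}}.\tag{12}$$

All the $\Sigma^\mu$ and $b^\mu$ decrease as $\mu\downarrow0$. We drop the superscript for their limits. Call $w\to w'$ *frozen* if $\Sigma_{w\to w'}=0$. The vector $z_{w'}$ has a density and is independent of this matrix. So almost surely $w\to w'$ is frozen exactly when $b_{w\to w'}=0$.

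Let $k_w$ be the number of frozen directions into $w$. By (11) and general position, $\Sigma_w=0$ exactly when $k_w\ge r$. Likewise, $w\to w'$ is frozen exactly when at least $r$ directions into $w$ from its other neighbours are frozen. Hence the probabilities $x',y'$ that a direction out of a row, or out of a column, is frozen solve (2).

We claim that
$$r-\operatorname{tr}\Sigma_w=\min(k_w,r)+\sum_{\substack{w'\sim w\\ \text{neither direction frozen}}}\frac{b_{w\to w'}}{b_{w\to w'}+b_{w'\to w}}.$$
If $k_w\ge r$, the sum is empty and both sides equal $r$. If $k_w<r$, no direction out of $w$ is frozen, and the claim is the limit of (12).

Add the expectation at a row root to $\alpha$ times the expectation at a column root. The two fractions belonging to one edge sum to 1, so the sums contribute $\epsilon(1-x')(1-y')$. The total is $\Psi(x',y')$. By (10) and local convergence, $\liminf\mathbb E\operatorname{rk}(E)/n\ge\Psi(x',y')$. Lemma 4 finishes the proof. ∎

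It follows that $\phi$ is nondecreasing and 1-Lipschitz. So $\Phi>0$ exactly when $\epsilon>\epsilon_*$, and $\phi'=\theta$ away from $\epsilon_*$. Counting isolated rows gives $\phi\ge\epsilon-r(1+\alpha)+r\mathrm e^{-\epsilon}$, whence $\epsilon_*<r(1+\alpha)$.

**Proposition 6.** *For $\epsilon\neq\epsilon_*$, $|\operatorname{cl}(E)|/nm\to\theta$ in probability. For $\epsilon>\epsilon_*$ the following also hold.*

1. *The fractions of rows, columns and edges that lie in the core converge in probability to the values in (9).*
2. *Whp $\operatorname{rk}(E[W])\ge r|W|-o(n)$.*
3. *For each $\eta>0$ there is $t$ such that whp $W_t$ contains at least $(x-\eta)n$ rows and $(y-\eta)m$ columns.*
4. *For each $\beta>0$ there is $\gamma>0$ such that whp every partition of $K$ into two parts of size at least $\beta n$ is crossed by at least $\gamma n$ edges.*

*Proof.* Reveal entries in random order. The closure only grows. Each step raises the nullity with conditional probability equal to the current density of the closure, up to $O(1/n)$. By Azuma's inequality and Proposition 5, for each small $\delta>0$, whp
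$$\frac{\phi(\epsilon)-\phi(\epsilon-\delta)}\delta-o(1)\le\frac{|\operatorname{cl}(E)|}{nm}\le\frac{\phi(\epsilon+\delta)-\phi(\epsilon)}\delta+o(1).$$
Letting $\delta\to0$ proves the first assertion.

(1) An edge $e\in E$ lies in a circuit exactly when $e\in\operatorname{cl}(E-e)$. By the first assertion,
$$\mathbb E\,\#\{\text{edges in circuits of }E\}=(\epsilon\theta+o(1))n.\tag{13}$$
All these edges lie in $E[K]$. On the other hand, $E[K]\subseteq E[K_t]$, and $\lim_n|E[K_t]|/n$ decreases to $\epsilon xy$ as $t\to\infty$. Hence
$$\lim_{t\to\infty}\limsup_{n\to\infty}\ \tfrac1n\,\mathbb E\,|E[K_t]\setminus E[K]|=0.$$
Each vertex of $K_{t+1}\setminus K$ meets an edge of this difference. So (1) follows from Markov's inequality and local convergence for $K_t$. Subtracting the limits also shows that, for each $\beta>0$ and all large $s$, whp $|K_s\setminus K|\le\beta n$.

(2) The core contains all circuits. So (1) and Proposition 5 give
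$$\operatorname{rk}(E[K])=|E[K]|-\operatorname{null}(E)=r|K|+o(n).$$
Each further vertex of $W$ adds at least $r$ to the rank.

(3) Starting from a fertile root of $T$, explore fertile children. Stop at any vertex that has more than $r$ of them; such a vertex lies in the core. The explored vertices form a branching process whose mean over two generations is
$$\frac{r\,\mathbb P(\mathrm{Po}(\epsilon y)=r)}{x}\cdot\frac{r\,\mathbb P(\mathrm{Po}(\epsilon x/\alpha)=r)}{y}=f'(x)<1.$$
The process dies out. So almost surely a fertile root lies in $W_t$ for some $t$.

Fix a large $t$. In the finite graph, run the $t$ rounds starting from $K_s$ instead of $K$. Membership in the resulting set is local, so whp it contains at least $(x-\eta/2)n$ rows and $(y-\eta/2)m$ columns. It differs from $W_t$ only within distance $t$ of $K_s\setminus K$. Take $s$ large and use (S).

(4) We count cuts, as Łuczak and McDiarmid [15] do for the giant component. Let $E'$ consist of the first $(\epsilon-\delta)n$ edges, and let $K'$ be its core. For small $\delta$, (1) gives $|K\setminus K'|\le\beta n/2$ whp.

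Every component of $E'[K']$ contains a cycle, so by local convergence there are $o(n)$ components. A cut is determined by its crossing edges and one bit per component. Hence at most $2^{o(n)}(\mathrm e\epsilon/\gamma)^{\gamma n}$ cuts of $K'$ have fewer than $\gamma n$ crossing edges in $E'$.

Consider such a cut with both parts of size at least $\beta n/2$. Suppose one part contains fractions $s$ and $t$ of the rows and columns of $K'$. The fraction of row–column pairs of $K'$ that cross the cut is
$$s(1-t)+t(1-s)\ge\max(s,t)\max(1-s,1-t)\ge\frac{\beta^2}{4(1+\alpha)^2}.$$
By the Chernoff bound, at least $cn$ of the last $\delta n$ edges cross it with probability at least $1-\mathrm e^{-cn}$, where $c>0$ does not depend on $\gamma$. For small $\gamma$, a union bound finishes the proof. ∎

## 5. Covering all fits by a short list

**Lemma 7.** *Let $I$ be a fixed independent set of the matroid with $\sum_w\deg_I(w)^2\le C_0n$. There is an event $\mathcal A$ of probability at least $1-C/n$ such that, for every Lebesgue measurable $S\subseteq\mathbb R^I$,*
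$$\mathbb P(\mathcal A\cap\{M_I\in S\})\le \mathrm e^{Cn}\operatorname{vol}(S).$$
*The constant $C$ depends only on $C_0,r,\alpha,B$.*

*Proof.* Write $\zeta_1,\dots,\zeta_N$ for the scalar coordinates of $z$. Append $N-|I|$ of them to $F_I$ to get a map $\mathbb R^N\to\mathbb R^N$ whose Jacobian determinant $Q$ is not identically zero. This polynomial has integer coefficients. Its degree in any coordinate of $z_w$ is at most $\deg_I(w)$.

We bound $|Q(z)|$ from below by the leading-coefficient argument familiar from Mahler measures. Let $Q_N=Q$. Let $Q_{j-1}$ be the leading coefficient of $Q_j$ as a polynomial in $\zeta_j$, and let $d_j$ be the degree of $Q_j$ in $\zeta_j$. Then $Q_0$ is a nonzero integer, and $\sum_jd_j\le\sum_jd_j^2\le rC_0n$.

Given $\zeta_1,\dots,\zeta_{j-1}$, the ratio $Q_j/Q_{j-1}$ is almost surely a monic polynomial of degree $d_j$ in $\zeta_j$. For every complex number $\omega$,
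$$\mathbb E\log_+^2\frac1{|\zeta_j-\omega|}\le B\int_{-1}^1\log^2|t|\,dt=4B.$$
So $Y_j=\log_+|Q_{j-1}/Q_j|$ has conditional second moment at most $4Bd_j^2$, and conditional mean at most $2\sqrt B\,d_j$. Apply Chebyshev's inequality to the martingale obtained by subtracting the conditional means. It gives $\sum_jY_j\le C_1n$ with probability $1-O(1/n)$. Hence the event $\mathcal A=\{|Q(z)|\ge \mathrm e^{-C_1n}\}$ has probability $1-O(1/n)$.

The density of $z$ is at most $B^N$. The area formula and Bézout's bound now give
$$\mathbb P(\mathcal A\cap\{M_I\in S\})\le B^N\,\mathrm e^{C_1n}\,2^N\operatorname{vol}\big(S\times[-1,1]^{N-|I|}\big).\qquad∎$$

**Lemma 8.** *Let $I$ be independent. Suppose the coordinates of $\omega\in\mathbb R^I$ are algebraically independent over $\mathbb Q$, as holds almost surely for $\omega=M_I$. Then $F_{\operatorname{cl}(I)}$ takes at most $3^N$ values on $\{\zeta\in\mathbb R^N:F_I(\zeta)=\omega\}$.*

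*Proof.* For $e\in\operatorname{cl}(I)$, the Jacobian criterion gives a nonzero rational polynomial $R_e$ with $R_e(F_I,F_e)\equiv0$. The polynomial $R_e(\omega,\cdot)$ is nonzero. So $F_e$ takes finitely many values on the fibre, and is constant on each connected component. Milnor's bound applies. ∎

For a $\Delta$-fit, define its *agreement graph*
$$\Gamma=\{e:|X_e|\le(4r+1)\Delta\}.$$
In the rest of the proof of Theorem 2(a), we allow unbounded $\hat z$ when $\Delta=0$.

**Lemma 9 (short list).** *Let $H$ be a uniform set of $\epsilon'n$ entries, with $\epsilon'>\epsilon_*$. There is a constant $C$ such that, for each fixed $\Delta\in[0,1]$, one can construct from $(H,z)$ a set $P$ of entries and a family $\mathcal G$ of sets of entries that whp have the following properties.*

1. *$|P|\ge(\theta(\epsilon')-o(1))nm$, and each $e\in P\setminus H$ is an edge of the core of $H+e$.*
2. *$|\mathcal G|\le \mathrm e^{Cn}$.*
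3. *For every $\Delta$-fit on $H$, some $G\in\mathcal G$ satisfies $\{e\in P:|X_e|\le\Delta\}\subseteq G\subseteq\Gamma$.*

*Proof.* Suppose first that $\Delta=0$, and take $P=\operatorname{cl}(H)$. Property (1) follows from Proposition 6, because each $e\in P\setminus H$ lies in a circuit of $H+e$. By Lemma 8, applied to a basis of $H$, the fits have at most $3^N$ restrictions to $P$. Let $\mathcal G$ consist of the subsets of $P$ on which these restrictions equal $M$.

Now let $\Delta>0$. Form $K$ and $W$ from $H$, and let $P$ consist of all row–column pairs in $W$. Proposition 6(3) gives the bound on $|P|$.

Assign to each vertex of $W\setminus K$ a set of $r$ *supporting* neighbours from earlier rounds. Given $e\in P\setminus H$, take $K$ and the two ends of $e$, and close this set under taking supports. Each of its vertices outside $K$ has $r$ edges to its supports. It also has one more edge: either $e$, or an edge to a later vertex that it supports. So the set has minimum degree at least $r+1$ in $H+e$. This proves (1).

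Choose a basis $I$ of $H[W]$, depending only on $H$. Choose a $\Delta$-net of $[-1,1]^{r|W|}$ in the sup norm with at most $(2/\Delta)^{r|W|}$ points. Keep the net points $\zeta$ with $\|F_I(\zeta)-M_I\|_\infty\le(2r+1)\Delta$. For each kept point, put
$$G_\zeta=\{e\in P:|F_e(\zeta)-M_e|\le(2r+1)\Delta\}$$
into $\mathcal G$. Rounding a fit to the net changes each entry in $P$ by at most $2r\Delta$. This gives (3).

Condition on $H$. By Lemma 7, the expected number of kept points on the event $\mathcal A$ is at most
$$(2/\Delta)^{r|W|}\,\mathrm e^{Cn}\big((4r+2)\Delta\big)^{|I|}\le \mathrm e^{Cn}(8r+4)^N(2/\Delta)^{r|W|-|I|}.$$
By Proposition 6(2), the last factor is whp at most $\mathrm e^n$, whatever the fixed value of $\Delta$. Markov's inequality gives (2). ∎

Call a vertex *$\sigma$-heavy* for a fit if its degree in $\Gamma$ is at least $\sigma n$.

**Lemma 10.** *Let $\epsilon>\epsilon_*$ and $\beta>0$. There is $\sigma>0$ such that, for each fixed $\Delta\in[0,1]$, whp the following holds for every $\Delta$-fit: all but at most $\beta n$ edges of $E[K]$ have two $\sigma$-heavy ends.*

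*Proof.* Choose an integer $q$ so large that $\epsilon'=\epsilon(1-1/q)$ satisfies
$$\epsilon'>\epsilon_*,\qquad\epsilon\big(\theta(\epsilon)-\theta(\epsilon')\big)<\beta/2.$$
Split $E$ at random into equal parts $E_1,\dots,E_q$. Apply Lemma 9 to $H_j=E\setminus E_j$ to obtain $P_j$ and $\mathcal G_j$.

Given $(H_j,z)$, the set $E_j$ is uniform in the complement of $H_j$. So whp $|E_j\cap P_j|\ge(\theta(\epsilon')-o(1))\epsilon n/q$. All these edges lie in $E[K]$, which has $(\epsilon\theta(\epsilon)+o(1))n$ edges. Therefore the sets $E_j\cap P_j$ cover all but $\beta n/2$ edges of $E[K]$.

For $G\in\mathcal G_j$, call a pair in $G$ *light* if one of its ends has $G$-degree less than $\sigma n$. There are at most $\sigma n(n+m)$ light pairs. The conditional probability that $E_j$ contains at least $\beta n/(2q)$ light pairs of some $G\in\mathcal G_j$ is at most
$$\mathrm e^{Cn}\,2^{\epsilon n}\Big(\frac{2\sigma(1+\alpha)}{\alpha}\Big)^{\beta n/(2q)}.$$
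This tends to 0 for a small $\sigma$ that does not depend on $\Delta$.

Now take any $\Delta$-fit. For each $j$, some $G\in\mathcal G_j$ satisfies $E_j\cap P_j\subseteq G\subseteq\Gamma$. The edges of $E_j\cap P_j$ that are not light have two $\sigma$-heavy ends. Summing over $j$ proves the lemma. ∎

## 6. Proof of Theorem 2

We need quantitative general position. For every $\beta>0$ there is $\tau>0$ such that whp:

* **(G1)** At most $\beta n^r$ tuples fail to be $\tau$-spanning.
* **(G2)** At most $\beta n$ vertices have $r$ distinct neighbours that are not $\tau$-spanning.
* **(G3)** For every $r\times r$ matrix $Z$ of operator norm 1, at most $\beta n$ edges $ia\in E$ satisfy $|u_i^\top Zv_a|\le\tau$.

The first two follow from the law of large numbers and local convergence, because a nonzero polynomial in the factors vanishes with probability zero. For (G3), choose $\tau_Z>0$ with $\mathbb P(|u^\top Zv|\le2\tau_Z)<\beta/(2\epsilon)$. Cover the unit sphere of matrices by finitely many balls with centres $Z$ and radii $\tau_Z/r$. Apply local convergence at each centre, and let $\tau$ be the least of these $\tau_Z$.

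### Part (a)

Choose constants in the following order, so that each statement holds whp.

1. By Proposition 6(3), choose $t$ so that $W_t$ has at least $(x-\eta/2)n$ rows and $(y-\eta/2)m$ columns.
2. By (S), choose $\beta$ so that any $3\beta n$ vertices have at most $\eta\min(n,m)/2$ vertices within distance $t$. Also require $|K|>3\beta n$.
3. Take $\gamma$ from Proposition 6(4) for this $\beta$.
4. Take $\sigma$ from Lemma 10, applied with $\gamma/4$. "Heavy" now means $\sigma$-heavy.
5. By (S), choose $\beta_1$ so that any $2\beta_1n$ vertices meet at most $\gamma n/4$ edges.

We may assume $\Delta\le\Delta_0$ for a small constant $\Delta_0$, since otherwise $L=2r/\Delta_0$ works. Fix a $\Delta$-fit. Implied constants below do not depend on $n$, $\Delta$ or the fit.

**Step 1: boundedly many bases.** Let $S$ be any set of at least $\beta_1n$ heavy rows. Each of them has at least $(\sigma n)^r$ tuples of $\Gamma$-neighbours. By (G1), at least half of these tuples are $\tau_1$-spanning, for a suitable constant $\tau_1$. By averaging, some $\tau_1$-spanning tuple has a set $S'\subseteq S$ of at least $c_1n$ common $\Gamma$-neighbours, where $c_1=\beta_1(\sigma/\alpha)^r/2$.

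By (5), there is a bounded matrix $A$ such that $u_i=A\hat u_i+O(\Delta)$ on $S'$. By (G1) again, $S'$ contains a $\tau_2$-spanning tuple, for a constant $\tau_2$. Its matrices satisfy $U_0=\hat U_0A^\top+O(\Delta)$. For small $\Delta_0$, this forces $A$ to be invertible with bounded inverse.

Remove $S'$ and repeat. Do the same for the columns. This places all but $2\beta_1n$ heavy vertices into at most $k$ disjoint *classes*, where $k$ is a constant. Each class $S'$ consists of rows only or of columns only. It has a matrix $g_{S'}$, bounded and with bounded inverse, such that
$$\hat z_w=g_{S'}z_w+O(\Delta)\qquad(w\in S').\tag{14}$$
By choices 4 and 5, at most $\gamma n/2$ edges of $E[K]$ have an end that lies in no class.

**Step 2: one basis on almost all of the core.** *Link* a row class and a column class if more than $\gamma n/(4k^2)$ edges of $E$ join them. Let $g$ and $h$ be the matrices of two linked classes. On each edge joining them, (14) and $|X_{ia}|\le\Delta$ give
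$$u_i^\top(g^\top h-\mathrm{Id})v_a=O(\Delta).$$
By (G3), $g^\top h=\mathrm{Id}+O(\Delta)$.

Paths of links have length at most $k$. So for each connected component of the link graph there is a matrix $g$, bounded and with bounded inverse, such that its row classes have matrices $g+O(\Delta)$ and its column classes have matrices $g^{-\top}+O(\Delta)$.

Partition $K$ into blocks according to these components, with each unclassified vertex forming its own block. At most $3\gamma n/4$ edges join different blocks. By choice 3, every union of blocks has size less than $\beta n$ or greater than $|K|-\beta n$. Adding the blocks one at a time, we find a block $K^*$ with $|K\setminus K^*|<2\beta n$.

Change basis by $g^{-1}$, where $g$ is the matrix of this block. All the $\hat z_w$ remain bounded, and
$$\hat z_w=z_w+O(\Delta)\qquad(w\in K^*).\tag{15}$$

**Step 3: extending beyond the core.** Let $Y$ consist of $K\setminus K^*$ and the at most $\beta n$ vertices in (G2). We claim that, for $j\le t$, (15) holds at every $w\in W_j$ whose distance from $Y$ exceeds $j$.

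For $j=0$ this is Step 2. If such a vertex $w$ is added in round $j\ge1$, it has $r$ neighbours in $W_{j-1}$. They satisfy (15) by induction, and they are $\tau$-spanning because $w\notin Y$. Equation (4) then gives (15) at $w$.

By choices 1 and 2, (15) holds on at least $(x-\eta)n$ rows and $(y-\eta)m$ columns. On their submatrix, $X=O(\Delta)$.

The bound on $\hat z$ was used only to control the constants in the terms $O(\Delta)$. When $\Delta=0$ these terms vanish, so no bound is needed. ∎

### Part (b)

Condition on any internal randomness of the estimator. Since $\phi'(\epsilon)=\theta$, we can choose $\delta>0$ with
$$\phi(\epsilon+\delta)-\phi(\epsilon)<(\theta+\eta/3)\delta.$$
Draw a set $E'$ of $\delta n$ further uniform entries, hidden from the estimator. Choose a basis $I$ of $E$, and extend it by $I'\subseteq E'$ to a basis of $E\cup E'$, using only the graphs. By Proposition 5, whp $|E'\setminus I'|\le(\theta+\eta/3)\delta n$.

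Suppose the estimator is accurate to within $\tau\le1$ on more than $(\theta+\eta)nm$ entries. Except with probability $o(1)$, it is then accurate on at least $(\theta+2\eta/3)\delta n$ entries of $E'$. Hence it is accurate on at least $\eta\delta n/3$ entries of $I'$.

Fix $E$ and $E'$. Let $S$ be the set of values of $M_{I\cup I'}$ for which this last event can occur and $M_I$ is algebraically independent. It is a polynomial image of a Borel set, so it is Lebesgue measurable. By Lemma 8, each such value of $M_I$ leaves at most $3^N$ possibilities for $M_E$, and hence for the estimator's output. Summing over the outputs and over the subsets of $I'$, Fubini's theorem gives
$$\operatorname{vol}(S)\le3^N\,2^{|I'|}\,(2r)^{|I|+|I'|}\,\tau^{\eta\delta n/3}\le(12r)^N\tau^{\eta\delta n/3}.$$
By Lemma 7, $\mathbb P(M_{I\cup I'}\in S)\to0$ if $\tau$ is a small enough constant. ∎

## 7. Consequences

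**Proof of Corollary 3.** Theorem 2(a) gives $D^*(0)^2\le4r^2(1-xy)+o(1)$ whp.

For large $\epsilon$, the map in (2) sends $[1/2,1]^2$ into itself, so $x,y\ge1/2$. Then (2) shows that $1-x$ and $1-y$ are exponentially small in $\epsilon$. Hence $\epsilon x$ and $\epsilon y$ both equal $\epsilon-o(1)$ as $\epsilon\to\infty$. Using (2) once more,
$$1-x\sim\frac{\epsilon^{r-1}\mathrm e^{-\epsilon}}{(r-1)!},\qquad1-y\sim\frac{(\epsilon/\alpha)^{r-1}\mathrm e^{-\epsilon/\alpha}}{(r-1)!}.$$
This proves the upper bound.

For the lower bounds we use vertices of low degree, as in [1]. Assume $d=\epsilon$; otherwise exchange rows and columns. A fraction $d^{r-1}\mathrm e^{-d}/(r-1)!+o(1)$ of the rows have exactly $r-1$ neighbours. For each such row $i$, choose a unit vector $\xi_i$ orthogonal to the vectors of its neighbours. Whp the least eigenvalue of $m^{-1}\sum_av_av_a^\top$ is at least a constant $c'>0$.

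Fix a small $t>0$. Replace $u_i$ by $u_i+t\xi_i$ in each of these rows for which $u_i\in[-1+t,1-t]^r$. This gives a $0$-fit, and each changed row has mean square error at least $c't^2$. The lower bound on $D^*(0)$ follows.

For an arbitrary estimator, let $\tilde u_i$ be the least-squares coefficient vector of its $i$-th row with respect to the true $v_a$. Its mean square error in that row is at least $c'|\tilde u_i-u_i|^2$. Given $E$ and all the other vectors, $\tilde u_i$ does not depend on the component of $u_i$ along $\xi_i$. By Fubini's theorem, the conditional probability that $|\tilde u_i-u_i|\le t$ is at most $2tB^r(2\sqrt r)^{r-1}$. This is at most $1/2$ for small $t$. Summing over the rows finishes the proof. ∎

**The conjecture of Király, Theran and Tomioka.** In [9], an entry is called completable if it lies in $\operatorname{cl}(E)$. The authors conjecture that a positive fraction of the entries becomes completable at the threshold where $E$ ceases to be independent, and that almost all of the core is then completable. For $r\ge2$, our results give both statements, with threshold $\epsilon_*$.

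Proposition 6 places the completability transition at $\epsilon_*$, and Proposition 5 shows that $E$ is dependent above it. A circuit has minimum degree at least 3, so (3) with $\lambda=3/2$ shows that whp every circuit has $\Omega(n)$ edges. Below $\epsilon_*$, (13) and Markov's inequality therefore show that whp $E$ is independent.

Finally, near the generic point $z$, the set $\{\zeta:F_E(\zeta)=M_E\}$ is a manifold with tangent space $\ker J_E$. A small move along it in a generic direction gives a completion that differs from $M$ at every entry outside $\operatorname{cl}(E)$. For $\epsilon>\epsilon_*$, apply (15) with $\Delta=0$ to this completion. It shows that $\operatorname{cl}(E)$ contains all row–column pairs of $K^*$. Since $\beta$ can be taken arbitrarily small, almost all of the core is completable.
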